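\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tor}{tor}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\eps}{\epsilon}

\title{Noetherian factors of enveloping algebras of generalised Witt algebras}
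\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_\Gamma$ be the generalised Witt algebra attached to a nonzero additive subgroup $\Gamma$ of an algebraically closed field $\kk$ of characteristic zero. For finitely generated $\Gamma$, Sierra and \v Spenko found a non-noetherian factor of $U(W_\Gamma)$ and a one-parameter family of noetherian ones. We give a necessary and sufficient condition for an arbitrary factor to be noetherian. If $\Gamma\cong\ZZ$, then $U(W_\Gamma)/I$ is left noetherian if and only if $I$ annihilates neither the adjoint module of the Virasoro algebra nor one particular intermediate series module. For any finitely generated $\Gamma$, the condition is that $I$ annihilates no module $M\otimes E$ with $M\neq0$ and $E$ in an explicit list. If $\Gamma$ is not finitely generated, the only nonzero noetherian factor is $\kk$.

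It follows that for $\Gamma\cong\ZZ$ the known family, together with $\kk$, contains all prime noetherian factors, and that some factors are noetherian on exactly one side. In higher rank we obtain simple noetherian factors of arbitrarily large Gelfand--Kirillov dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $\Gamma$ is a nonzero subgroup of $(\kk,+)$. We write $W=W_\Gamma$ for the \emph{generalised Witt algebra}, which has basis $\{e_\mu:\mu\in\Gamma\}$ and bracket $[e_\mu,e_\nu]=(\nu-\mu)e_{\mu+\nu}$. Put $U=U(W)$ and $\mf m=UW$. Modules are left modules, and ideals are two-sided unless we say otherwise. Sierra and Walton \cite{SW1,SW2} proved that $U$ is not noetherian. In this paper we characterise the ideals $I$ for which $U/I$ is noetherian.

We begin with the factors studied by Sierra and \v Spenko \cite{SS}. Let $O=\bigoplus_{\mu\in\Gamma}\kk t^\mu$ be the group algebra, with derivation $\partial(t^\mu)=\mu t^\mu$. The Ore extension $D=O[\partial]$ is simple, with centre $\kk$. There is a homomorphism
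\[
\Phi:U\to D[b],\qquad e_\mu\mapsto t^\mu(\partial+b\mu),
\]
which appears in \cite{SS} as an anti-homomorphism to the opposite ring. Setting $b=\beta\in\kk$ gives a factor $B_\beta\subseteq D$ of $U$ and makes $O$ into a $W$-module $F_\beta$. For finitely generated $\Gamma$ it is shown in \cite[Section 4]{SS} that $\Phi(U)$ is noetherian on neither side, that each $B_\beta$ is noetherian on both sides, and that $B_\beta=D$ if $\beta\ne0,1$. The two $\PP^1$-families $A_{[x:y]}$, $B_{[x:y]}$ of intermediate series modules are also realised there as $\Phi(U)$-modules.

Later work has dealt with further specific factors in rank one. Buzaglo \cite{Bu} adapted the argument of \cite{SS} to treat Krichever--Novikov algebras. Pham \cite{Ph1} placed $\Phi$ in a sequence of orbit homomorphisms. For the one-sided Witt algebra, Pham and Timmins \cite{PT} proved that the images of the higher orbit homomorphisms are not noetherian, and Pham \cite{Ph2} described their ideals. As for arbitrary proper factors of $U(W_\ZZ)$, they have finite Gelfand--Kirillov dimension \cite{IS} and satisfy a weak standard identity \cite{Pe}. We know of no earlier criterion for such a factor to be noetherian.

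Our criterion involves extensions of the $F_\beta$ by the trivial module. Let $\mf t=\Hom(\Gamma,\kk)$, acting on $O$ by $\delta(t^\mu)=\delta(\mu)t^\mu$, so that $\partial\in\mf t$. Let $E(\beta,c)$ have basis $\{z\}\cup\{v_\nu:\nu\in\Gamma\}$, with
\[
e_\mu z=0,\qquad
e_\mu v_\nu=\begin{cases}(\nu+\beta\mu)v_{\mu+\nu}&\mu+\nu\ne0,\\
(\nu+\beta\mu)v_0+c(\mu)z&\mu+\nu=0.\end{cases}
\]
This is a $W$-module when $(\nu-\mu)c(\mu+\nu)=((\beta-1)\nu-\mu)c(\mu)+(\nu-(\beta-1)\mu)c(\nu)$. In particular we have the modules
\[
E(0,\mu^2),\qquad E(-1,\mu^3),\qquad E(2,\delta)\quad(\delta\in\mf t\smallsetminus\kk\partial),
\]
which we call \emph{exceptional}. The first has the same annihilator as $B_{[0:1]}$. The second is the adjoint module $\Vir$ of the Virasoro central extension of $W$. The third kind does not occur in rank one. We call an ideal $I$ \emph{admissible} if it annihilates no tensor product $M\otimes E$ with $M$ a nonzero $W$-module and $E$ exceptional.

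Our main result, Theorem~\ref{thm:main}, is that \emph{for finitely generated $\Gamma$, the ring $U/I$ is left noetherian if and only if $I$ is admissible}. For $\Gamma\cong\ZZ$ we remove $M$ from the criterion in Theorem~\ref{thm:rankone}: \emph{the ring $U/I$ is left noetherian if and only if $I$ annihilates neither $B_{[0:1]}$ nor $\Vir$.} In this case $\kk$ and the $B_\beta$ are the only prime noetherian factors. Higher rank is different, since Proposition~\ref{prop:simple} produces simple noetherian factors of arbitrarily large dimension; there we restrict $M$ to a standard class but do not decide whether it can be removed. Proposition~\ref{prop:infinite} settles the groups that are not finitely generated.

The method is to view the product map $W^{\otimes r}\to U/I$ as an element of a module over differential operators on a torus. Such modules are easily seen to be noetherian, and admissibility is what allows us to pass this property to their coinvariants. Several ingredients have well-known antecedents. The formalism is that of local fields and chiral algebras \cite{Kac,BD}, and is related to the covers and differentiators of Billig and Futorny \cite{BF}. Lemma~\ref{lem:noeth}(2) is Quillen's argument \cite{Q}, and Lemma~\ref{lem:pure} is a leading term argument in the manner of Rudakov \cite{Ru}. For $\Gamma=\ZZ$, Lemma~\ref{lem:depth} is due to Petukhov \cite[Proposition 1.2]{Pe}, who derives it from work of Feigin, Kanel-Belov and Khoroshkin \cite{FKK}; we give a proof valid in any rank.

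\section{Diagonal ideals and local modules}\label{sec:local}

Until Proposition~\ref{prop:infinite}, $\Gamma$ is finitely generated of rank $n$. We identify $W$ with $O\partial$ via $e_\mu=t^\mu\partial$, and write $X=\Hom(\Gamma,\kk^\times)$ for the torus with coordinate ring $O$. We use freely that $W$ is simple, so $\mf m^2=\mf m$; that ideals of $U$ are $\Gamma$-graded, being stable under $\operatorname{ad}e_0$; and that $\Ann(M\otimes M')$ depends only on $\Ann M$ and $\Ann M'$ and increases with them.

Choose a basis $\delta_1=\partial,\delta_2,\dots,\delta_n$ of $\mf t$, and put $\mu^\alpha=\prod_a\delta_a(\mu)^{\alpha_a}$ for $\alpha\in\NN^n$. A map from $\Gamma$ to a vector space is \emph{polynomial} if it is a finite sum $\mu\mapsto\sum\mu^\alpha v_\alpha$. The coefficients $v_\alpha$ are unique and lie in the span of the values. A linear map $\psi$ on $O$ kills a power of the ideal of $1\in X$ exactly when $\mu\mapsto\psi(t^\mu)$ is polynomial. The same remarks apply to $\Gamma^r$.

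Let $R=R_r=O^{\otimes r}=\kk[X^r]$ and $[r]=\{1,\dots,r\}$. In $t_i^\mu$, $\partial_i$ and $\mf t_i$, the subscript indicates the factor. Let $\mf d_{ij}$ be the ideal of the diagonal $x_i=x_j$, and let $\Delta=\Delta_r=\prod_{i<j}\mf d_{ij}$. Define
\[
\pi_r:R\to U,\quad f_1\otimes\dots\otimes f_r\mapsto(f_1\partial)\cdots(f_r\partial),
\qquad K_{r,N}=U\pi_r(\Delta^N).
\]
The map $\pi_r$ commutes with the adjoint actions of $W$ on $R=W^{\otimes r}$ and on $U$. As $\Delta^N$ is a submodule of $R$, the left ideal $K_{r,N}$ is two-sided. Note that $K_{1,N}=\mf m$. If $\sigma$ is the transposition $(i,i+1)$, then
\begin{equation}\label{eq:swap}
\pi_r(G)-\pi_r(G^\sigma)=\pi_{r-1}\bigl(((\partial_{i+1}-\partial_i)G)|_{x_i=x_{i+1}}\bigr),
\end{equation}
and this vanishes for $G\in\mf d_{i,i+1}^2$.

\begin{lemma}\label{lem:depth}
If an ideal $I$ contains an element of PBW degree $r\ge1$, then $K_{r,N}\subseteq I$ for some $N$.
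\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of symmetric $G\in R$ with $\pi_r(G)\in I+U_{\le r-1}$. It is a nonzero $W$-submodule of $R$.

For $H\in R$, the adjoint action of $\pi_r(H)$ on $W^{\otimes m}$ is a sum of terms indexed by the maps $\tau:[r]\to[m]$. The term for $\tau$ involves $H$ only through its derivatives of order at most $r$ at $(x_{\tau(1)},\dots,x_{\tau(r)})$. If $H\in\Delta^{r+1}$, only injective $\tau$ contribute. Thus the adjoint action of $\pi_r(H)$ kills $U_{\le r-1}$ and sends $G\in R$ to $\{H^+,G\}$, where
\[
H^+=\sum_{\sigma\in\mf S_r}H^\sigma,\qquad
\{H,G\}=\sum_{S\subseteq[r]}2^{|S|}(-1)^{|S^c|}\,\partial^{S^c}(H\,\partial^SG),\qquad
\partial^S=\prod_{i\in S}\partial_i .
\]
(In one variable this reads $HG'-H'G=2HG'-(HG)'$.) Therefore
\begin{equation}\label{eq:inI}
\pi_r(\{H,G\}^+)\in I\qquad\text{for }H\in\Delta^{r+1},\ G\in\mathcal G.
\end{equation}

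Let $x\in X^r$ have distinct coordinates. The substitution $t_i^\mu\mapsto x_i(\mu)\exp(\mu s_i)$ embeds $R$ in $\kk[[s_1,\dots,s_r]]$ and turns $\partial_i$ into $\partial/\partial s_i$. By the Chinese remainder theorem, $W$ has dense image in $\prod_i\kk[[s_i]]\partial/\partial s_i$. The closure of $\mathcal G$ is therefore stable under each of the simple Lie algebras $\kk[s_i]\partial/\partial s_i$. Using the Euler operators we see that it contains a monomial, and hence by simplicity all monomials. It follows that the vectors $((\partial^SG)(x))_{S\subseteq[r]}$, for $G\in\mathcal G$, span $\kk^{2^r}$.

By Nakayama's lemma and the Nullstellensatz, the $R$-span of the vectors $(\partial^SG)_S$ contains $\Delta^qR^{2^r}$ for some $q$. So for $H\in\Delta^{q+r+1}$ there are $H_j\in\Delta^{r+1}$ and $G_j\in\mathcal G$ such that $\sum_jH_j\partial^SG_j$ is $H$ if $S=[r]$ and is $0$ otherwise. Then $\sum_j\{H_j,G_j\}=2^rH$. By \eqref{eq:swap} and \eqref{eq:inI} we get $r!\,\pi_r(H)=\pi_r(H^+)\in I$.
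\end{proof}

\begin{lemma}\label{lem:square}
We have $K_{r,4N}\subseteq K_{r,N}^2$ for $N\ge2$.
\end{lemma}

\begin{proof}
Name the variables of $R_{2r}$, in order, $y_1,x_1,\dots,y_r,x_r$. Let $\mf e$ be the product of the ideals of all diagonals between two variables with different subscripts. For $H\in\mf e^N$, equation \eqref{eq:swap} lets us move all the $y_i$ to the left of all the $x_i$, so $\pi_{2r}(H)\in K_{r,N}^2$. Let $\sigma_i$ exchange $x_i$ and $y_i$; it preserves $\mf e$. Take $0\ne\gamma\in\Gamma$ and $H_0\in\mf e^N$, and put
\[
H=(1-\sigma_1)\cdots(1-\sigma_r)\Bigl(H_0\prod_i\bigl(t^\gamma(x_i)-t^\gamma(y_i)\bigr)\Bigr).
\]
By \eqref{eq:swap}, $\pi_{2r}(H)=\pi_r(H_0|_{y=x}\prod_i2\gamma t_i^\gamma)$. Finally, $H_0|_{y=x}$ runs through $\Delta^{4N}$.
\end{proof}

Let $\cD=\cD_r=\Sym(\mf t^r)\otimes R$ be the ring of all differential operators on $X^r$. Write $R\otimes W=(R\otimes O)\partial$, giving the extra factor $O$ the index $0$, and for $S\subseteq[r]$ put $\mf h_S=\prod_{i\in S}\mf d_{0i}$. An element of an $R\otimes U$-module is \emph{$S$-local of order $N$} if it is killed by $\mf h_S^N\partial$. When $S=[r]$ we simply say \emph{local}, and a module is local if all its elements are. Applying an element of $R\otimes W$, or of $\mf t^r$ in a $\cD\otimes U$-module, raises the order by at most one. Hence local elements generate local modules. For $r=0$ the local modules are the trivial $W$-modules.

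\begin{lemma}\label{lem:noeth}
Let $0\neq d\in R$ and $R_d=R[d^{-1}]$.
\begin{enumerate}
\item A finitely generated local module over $R_d\otimes U$ or over $\cD\otimes U$ is noetherian.
\item A simple local $R_d\otimes U$-module $Z$ has only scalar endomorphisms. In particular $R_d$ acts on $Z$ by evaluation at a point of $X^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $R$-module $Q=(R\otimes W)/\mf h_{[r]}^N\partial$ is finitely generated. Filter a cyclic local module by PBW degree, adding the order of differential operators in the second case. For some $N$, the associated graded module is cyclic over the finitely generated commutative algebra $\Sym_R(Q)_d$, respectively $\Sym_R(Q)\otimes\Sym(\mf t^r)$. This proves (1).

A non-scalar endomorphism $\phi$ of $Z$ is transcendental and makes $Z$ a vector space over $\kk(\phi)$. Filter $Z$ as before, with $\kk[\phi]$ adjoined in degree zero. Generic freeness, applied to $\gr Z$, shows that $Z$ is free over $\kk[\phi][f^{-1}]$ for some $0\ne f\in\kk[\phi]$. This is impossible.
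\end{proof}

Suppose that $[r]$ is partitioned into blocks, and that $R'$ is a localisation of $R$ in which $\mf d_{ij}$ becomes the unit ideal whenever $i,j$ lie in different blocks. The ideals $\mf h_S$, for the blocks $S$, are then pairwise comaximal in $R'\otimes O$. So the $\mf h_{[r]}$-adic completion of $R'\otimes O$ is the product of its $\mf h_S$-adic completions. The action of $R'\otimes W$ on a local $R'\otimes U$-module extends to the completion, and derivations kill idempotents. Hence the action of $W$ is a sum of commuting actions, one for each block $S$, which we denote by $W^S$. For the action $W^S$, a local element of order $N$ is $S$-local of order $N$. These actions preserve all $R'\otimes U$-submodules, and commute with $\cD$ when $\cD$ acts.

In particular, let $Z$ be a simple local $R\otimes U$-module on which $R$ acts through $x\in X^r$. The relation $x_i=x_j$ partitions $[r]$ into \emph{clusters}, and we may take for $R'$ the local ring $R_x$. We call $Z$ \emph{degenerate} if $W^SZ=0$ for some cluster $S$. A local module is \emph{nondegenerate} if, as an $R\otimes U$-module, it has no degenerate simple subquotient.

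For a $U$-module $M$, we make $\Hom_\kk(R,M)$ a $\cD\otimes U$-module by
\[
(u\theta)(G)=u\,\theta(G),\qquad(f\theta)(G)=\theta(fG),\qquad(\delta\theta)(G)=-\theta(\delta(G))
\]
for $u\in U$, $f\in R$ and $\delta\in\mf t^r$. The group $\mf S_r$ acts on it by permuting variables. In the other direction, a $\cD\otimes U$-module $\cC$ gives a $U$-module and a $\cD\otimes U$-linear map
\[
h(\cC)=\cC/\mf t^r\cC,\qquad \iota:\cC\to\Hom_\kk(R,h(\cC)),\quad\iota(\theta)(G)=[G\theta].
\]
The image of $\iota$ consists of the maps $t^\bmu\mapsto[t^\bmu p(\bmu)]$ with $p:\Gamma^r\to\cC$ polynomial. We put $\cC^\#=\sum_{\sigma\in\mf S_r}\iota(\cC)^\sigma$.

Write $(y,x)$ for the variables of $R\otimes R$. For $\tau:[r]\to[r]$, let $\mf p_\tau\subseteq R\otimes R$ be the ideal of the graph $\{y_a=x_{\tau(a)}\text{ for all }a\}$.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item Given $r$ and $N$, there is $N'$ such that $K_{r,N'}$ kills every element which is $S$-local of order $N$ for some $S\ne[r]$.
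\item Let $\cC$ be a local $\cD\otimes U$-module and $m\in h(\cC)$. There is $N'$ such that for all $H\in\Delta^{N'}$ the map $G\mapsto\pi_r(HG)m$ lies in $\cC^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be $S$-local of order $N$, and define $\psi$ on $R\otimes R$ by $\psi(G(y)f(x))=f\pi_r(G)\theta$. Since each factor from $W$ raises the order by at most one, $\psi$ kills the ideal $\mf j=\sum_{a=1}^r\mf h_S(y_a,x)^{N+r}$. The zero set of $\mf j$ is the union of the graphs of the maps $\tau:[r]\to S$. If $S\neq[r]$, then $\Delta(y)$ vanishes on this set, and (1) follows from the Nullstellensatz.

For (2) take $S=[r]$ and $m=[\theta]$. Choose $q$ with $\prod_\tau\mf p_\tau^q\subseteq\mf j$. A zero of $\mf j$ with distinct $y_a$ lies on exactly one graph, which is that of a permutation. So for some $N'$,
\[
\Delta(y)^{N'}\subseteq\mf j+\sum_{\sigma\in\mf S_r}\prod_{\tau\ne\sigma}\mf p_\tau^q .
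\]
Thus $H(y)\equiv\sum_\sigma H_\sigma$ modulo $\mf j$, where $\mf p_\sigma^qH_\sigma\subseteq\mf j$. The last inclusion implies that $\psi(H_\sigma t^\bmu(y))=t_{\sigma(1)}^{\mu_1}\cdots t_{\sigma(r)}^{\mu_r}\,p_\sigma(\bmu)$ with $p_\sigma$ polynomial. Summing over $\sigma$ gives (2).
\end{proof}

We finish this section with modules that are local at a single point. A $W$-module is \emph{polynomial} if $\mu\mapsto e_\mu v$ is polynomial for each element $v$. Let $\mf L\subset W$ be the subalgebra spanned by the elements $\ell(\mu)=e_\mu-e_0$. Put $t^\mu=\exp(\sum_a\delta_a(\mu)s_a)$. The action on a polynomial module then extends to $\kk[[s_1,\dots,s_n]]\partial/\partial s_1$, and with $\ell_\alpha=s^\alpha\partial/\partial s_1$ we have
\begin{equation}\label{eq:ell}
\ell(\mu)=\sum_{\alpha\ne0}\frac{\mu^\alpha}{\alpha!}\,\ell_\alpha,\qquad
[\ell_\alpha,\ell_\gamma]=(\gamma_1-\alpha_1)\,\ell_{\alpha+\gamma-\eps_1}.
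\end{equation}
Here $\eps_1,\dots,\eps_n$ is the standard basis of $\NN^n$, and indices of the $\ell_\alpha$ are always nonzero. Fix a monomial order on $\NN^n$ which refines total degree and has $\eps_1$ as least nonzero element. The \emph{degree} of $v$ is the largest $\alpha$ with $\ell_\alpha v\ne0$, or $0$ if $\mf Lv=0$. By \eqref{eq:ell}, the elements of degree at most $\alpha$ form an $\mf L$-submodule. A nonzero subspace is \emph{pure} if its nonzero elements all have the same nonzero degree.

\begin{lemma}\label{lem:pure}
Let $Y$ be a polynomial $W$-module with no nonzero $W$-invariants.
\begin{enumerate}
\item In a nonzero $\mf L$-submodule of $Y$, let $V$ consist of $0$ and the nonzero elements of least degree. Either $V$ is a pure $\mf L$-submodule, or $e_0$ is injective on $V$ and $e_0V$ is a pure $\mf L$-submodule.
\item Let $V\subseteq Y$ be pure, and let $\eta_1,\dots,\eta_m$, with $m\le n$, be commuting operators on $Y$ such that $e_\mu\eta_a=(\eta_a+\delta_a(\mu))e_\mu$. Then $\kk[\eta_1,\dots,\eta_m]\otimes V\to Y$ is injective. In particular $\kk[e_0]\otimes V\to Y$ is injective.
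\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $V$ is not pure then $e_\mu=e_0$ on $V$ for all $\mu$. So $e_0$ is injective on $V$, and $e_\mu e_0=(e_0-\mu)e_\mu$ shows that $\ell(\mu)=-\mu$ on $e_0V$.

(2) Let $\alpha$ be the common degree. Suppose that $\sum\eta^\gamma v_\gamma=0$, and let $\kappa$ be the largest index with $v_\kappa\neq0$. Applying $e_\mu$ gives $\sum_\gamma\prod_a(\eta_a+\delta_a(\mu))^{\gamma_a}(e_0+\ell(\mu))v_\gamma=0$. The coefficient of $\mu^{\kappa+\alpha}$ is $\ell_\alpha v_\kappa/\alpha!\ne0$, a contradiction. For the last claim take $\eta_1=-e_0$.
\end{proof}

The pure submodule in (1) is stable under any operator which commutes with $W$ and preserves the initial $\mf L$-submodule. If $Y$ has several commuting polynomial actions without invariants, we can apply (1) to each in turn and obtain a subspace which is pure for all of them.

\section{Exceptional modules and admissible ideals}\label{sec:adm}

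We start with two computations in the exceptional modules. Recall that $B_{[0:1]}$ has basis $\{w_\nu\}$ with $e_\mu w_0=0$, $e_\mu w_{-\mu}=\mu w_0$, and $e_\mu w_\nu=(\mu+\nu)w_{\mu+\nu}$ otherwise.

\begin{lemma}\label{lem:collide}
For all $\beta,\beta'\in\kk$ we have
$\Ann(F_\beta\otimes F_{\beta'})\subseteq\ker\Phi\subseteq\Ann B_{[0:1]}=\Ann E(0,\mu^2)$.
\end{lemma}

\begin{proof}
For $j\ge0$, the ideal $\mf d_{12}^j$ is a submodule of $F_\beta\otimes F_{\beta'}$, and $G\mapsto(\partial_1^jG)|_{x_1=x_2}$ maps it onto $F_{\beta+\beta'+j}$. So if $u$ kills $F_\beta\otimes F_{\beta'}$, then $\Phi(u)$ vanishes at infinitely many values of $b$.

The second inclusion is in \cite[Section 3]{SS}. To see it directly, put $b=1+\varepsilon$ with $\varepsilon^2=0$. In the $\Phi(U)$-module $O[\varepsilon]$, the vectors $w_0=\varepsilon$ and $w_\nu=t^\nu$ for $\nu\ne0$ span a copy of $B_{[0:1]}$ modulo $\sum_{\nu\ne0}\kk\varepsilon t^\nu$.

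Let $E=E(0,\mu^2)$. Then $E/\kk v_0\cong B_{[0:1]}$ via $w_0=-z$ and $w_\nu=v_\nu/\nu$, so $E$ embeds in $B_{[0:1]}\oplus F_0$. Moreover $B_{[0:1]}$ has the quotient $F_0/\kk$. This has the same annihilator as $F_0$, because a homogeneous element of $D$ acts on $t^\nu$ through a polynomial in $\nu$.
\end{proof}

\begin{lemma}\label{lem:infinite}
Let $E$ be exceptional and let $\mf a$ be a nonzero ideal of $O$. The image of $U(\mf a\partial)$ in $\End_\kk E$ contains an infinite-dimensional space of maps $E\to\kk z$.
\end{lemma}

\begin{proof}
In the case $E=E(2,\delta)$ we take $\delta_2=\delta$. We have
\[
e_\mu e_{\gamma-\mu}v_\nu=(\nu+\beta(\gamma-\mu))\bigl((\nu+\gamma+(\beta-1)\mu)v_{\nu+\gamma}+c(\mu)z\bigr),
\]
where the term $c(\mu)z$ is present only if $\nu=-\gamma$. In the three cases this is a polynomial in $\mu$ of total degree at most $j=2,4,2$. Let $\omega(t^\gamma)\in\End_\kk E$ be the coefficient in $e_\mu e_{\gamma-\mu}$ of $\mu^2$, $\mu^4$, $\mu\delta(\mu)$, respectively. It sends $v_{-\gamma}$ to $-\gamma z$, $z$, $-2z$, respectively, and kills the other basis vectors. So the linear map $\omega:O\to\End_\kk E$ has kernel of dimension at most one.

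Coefficients of top degree are invariant under translation. Hence there is a finite sum $\sum_\eta g_\eta\,p(\mu+\eta)$, with $g_\eta\in\kk$, which equals the chosen coefficient of $p$ for every $\mu$ and every polynomial $p$ of degree at most $j$. By bilinearity, $\sum_\eta g_\eta(t^\eta f_1\partial)(t^{-\eta}f_2\partial)$ acts as $\omega(f_1f_2)$ for all $f_1,f_2\in O$. Thus the image of $U(\mf a\partial)$ contains $\omega(\mf a^2)$.
\end{proof}

For the rest of this section $I$ is an admissible ideal. The next lemma explains our list of exceptional modules.

\begin{lemma}\label{lem:split}
Let $Y$ be a local $R\otimes U$-module killed by $I$, with an essential simple submodule $Z$ on which $R$ acts through $x$. Suppose that $W^SZ=0$ for a cluster $S$. Then $Y$ is an $R_x$-module and $W^SY=0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is finitely generated, hence noetherian. We use Fitting's argument twice: if a linear operator on a noetherian module kills an essential submodule, and the kernels and images of its powers are submodules, then it is nilpotent.

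First, the maximal ideal of $x$ acts nilpotently on $Y$. So $R_x$ acts, and $W^S$, $W^{S^c}$ are defined. Choose $i\in S$, and twist both actions by the automorphism $e_\mu\mapsto t_i^{-\mu}e_\mu$ of $R\otimes U$. This automorphism preserves $R\otimes I$, and twisting changes neither submodules nor endomorphisms. As $\mf d_{ij}$ acts nilpotently for $j\in S$, the twisted action $W^S$ is polynomial. From now on $W$, $U$ and $\mf L$ refer to this action, and $\Lambda$ denotes $R\otimes U$ acting through $W^{S^c}$. The submodules of $Y$ are its $\Lambda\otimes U$-submodules.

Suppose that $Y_0=Y^W$ is not all of $Y$. As $W$ is perfect, $Y/Y_0$ has no invariants. By Lemma~\ref{lem:pure}(1) it has a pure $\Lambda\otimes U(\mf L)$-submodule $V/Y_0$. If $V'$ is a $\Lambda\otimes U(\mf L)$-submodule of $V$, then $UV'=\kk[e_0]V'$, and so $UV'\cap V=V'$ by Lemma~\ref{lem:pure}(2). It follows that $V$ is a noetherian $\Lambda\otimes U(\mf L)$-module and, since $Z\subseteq Y_0$, that $Y_0$ is essential in $V$.

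Let $\alpha\neq0$ be the least degree of an element of $V\smallsetminus Y_0$, and let $V_1\subseteq V$ consist of the elements of degree at most $\alpha$. On $V_1$, the operator $\ell_\alpha$ has kernel $Y_0$ and commutes with $\ell_\gamma$ for $\gamma\ne\eps_1$. Also $[\ell_{\eps_1},\ell_\alpha]=-\lambda\ell_\alpha$, where $\lambda=1-\alpha_1$. By Fitting's argument $\ell_\alpha$ is nilpotent on $V_1$, so $V_2=V_1\cap\ker\ell_\alpha^2$ strictly contains $Y_0$. The commutation relations show that $\ell_{\eps_1}-\lambda$, and each $\ell_\gamma$ with $\gamma\ne\eps_1$, maps $V_2$ into $Y_0$. Purity gives $\lambda\ne0$. Hence $V_2=M'\oplus Y_0$, where $M'$ is the $\lambda$-eigenspace of $\ell_{\eps_1}$.

Let $\gamma\ne\eps_1$. Comparing eigenvalues, $\ell_\gamma$ vanishes on $V_2$ unless $\gamma_1=1-\lambda$. Moreover, a product of two operators $\ell_\gamma$ with indices other than $\eps_1$ vanishes on $V_2$. Now
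\[
[\ell_{2\eps_1},\ell_{(j-1)\eps_1}]=(j-3)\ell_{j\eps_1},\qquad
[\ell_{\eps_a},\ell_{\gamma-\eps_a+\eps_1}]=(\gamma_1+1)\ell_\gamma\quad(a\ge2,\ \gamma_a\ge1).
\]
So $\ell_\gamma$ also vanishes on $V_2$ unless $\gamma\in\{2\eps_1,3\eps_1,\eps_2,\dots,\eps_n\}$. On $M'$ we therefore have
\[
\ell(\mu)=\lambda\mu+\sum_{j=1}^mc_j(\mu)a_j,
\]
where $(\lambda;c_1,\dots,c_m)$ is $(-1;\mu^2)$, $(-2;\mu^3)$ or $(1;\delta_2,\dots,\delta_n)$. The maps $a_j:M'\to Y_0$ are $\Lambda$-linear, and are not all zero since $\ell_\alpha M'\ne0$.

By Lemma~\ref{lem:pure}(2), $UV_2=(\kk[e_0]\otimes M')\oplus Y_0$. Each of the following steps replaces this module by a subquotient of the same form. Replace $M'$ by a cyclic $\Lambda$-submodule not killed by all the $a_j$, and $Y_0$ by $\sum_ja_jM'$. Replace $Y_0$ by a simple quotient $M$. Replace $M'$ by its nonzero image in $M^m$, and then by a simple submodule. Now $M'\cong M$, so by Lemma~\ref{lem:noeth}(2) the $a_j$ are scalars, not all zero. Put $c=\sum a_jc_j$. The resulting subquotient of $Y$ is $M\otimes E^\circ$, where $E^\circ=\kk[e_0]v\oplus\kk z$ is the $W$-module with defining relations
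\[
Wz=0,\qquad\ell(\mu)v=\lambda\mu v+c(\mu)z .
\]
The sum of our two actions is the tensor product action, so $I$ kills $M\otimes E^\circ$.

The module $E=E(\lambda+1,c)$ is exceptional. In its completion $\kk z\oplus\prod_\nu\kk v_\nu$, the vectors $z$ and $v=\sum_\nu v_\nu$ satisfy the relations above. A homogeneous element of $U$ which kills $v$ kills every $v_\nu$. Hence $\Ann E^\circ\subseteq\Ann E$, and $I$ kills $M\otimes E$. This contradicts admissibility.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $\cC$ be a finitely generated local $\cD\otimes U$-module killed by $I$. Then $K_{r,N'}\cC$ is nondegenerate for all large $N'$.
\end{lemma}

\begin{proof}
Let the generators have order $N$, take $N'$ as in Lemma~\ref{lem:support}(1), and put $K=K_{r,N'}$. Suppose that $K\cC$ has a simple subquotient $Z$ at $x$ with $W^SZ=0$. By Zorn's lemma the $R\otimes U$-module $\cC$ has a quotient $Y$ such that $Z$ is essential in $Y$ and $Z\subseteq KY$. By Lemma~\ref{lem:split}, $Y$ is a quotient of $\cC_x/W^S\cC_x$. The latter is a $\cD_x\otimes U$-module generated by elements that are $S^c$-local of order $N$. It is therefore killed by the ideal $K$, and so $KY=0$, a contradiction.
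\end{proof}

We next study nondegenerate modules away from the diagonals. A $\cD\otimes U$-module has a second action of $W$, the \emph{diagonal action}, in which $e_\mu$ acts as $e_\mu+\sum_i\partial_it_i^\mu$ (the products are taken in $\cD$). Both actions induce the same action on $h$ of the module.

Let $\cC$ be a local $\cD\otimes U$-module and $0\neq d\in\Delta$. On $\cC_d$ we can split the original action along the partition into singletons, say $e_\mu=\sum_ie_\mu^{(i)}$. The operators $t_i^{-\mu}e_\mu^{(i)}$ define $r$ commuting polynomial actions. Put
\begin{equation}\label{eq:diag}
\ell_i(\mu)=t_i^{-\mu}e_\mu^{(i)}-e_0^{(i)},\qquad\nabla_i=e_0^{(i)}+\partial_i,\qquad
e_\mu^{[i]}=e_\mu^{(i)}+\partial_it_i^\mu=t_i^\mu(\nabla_i+\ell_i(\mu)+\mu).
\end{equation}
The $\nabla_i$ and $R_d$ commute with all $r$ polynomial actions. The $e_\mu^{[i]}$ define commuting actions $W^{[i]}$, whose sum is the diagonal action.

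For a $U$-module $M$, let $\tor M$ be the submodule of elements killed by $K_{r,N}$ for some $N$. This is a left exact functor.

\begin{lemma}\label{lem:generic}
Let $\cC\neq0$ be a nondegenerate local $\cD\otimes U$-module on which some $d\in\Delta$ acts injectively. There is a subspace $V'\subseteq\cC_d$, stable under $R_d$ and all $\nabla_i$, $\ell_i(\mu)$, and pure for each of the polynomial actions. Give $V'$ the diagonal action, and let $V\subseteq V'$ be stable under $R$ and this action. Then:
\begin{enumerate}
\item $\cD V\cong\Sym(\mf t^r)\otimes V$ is a $\cD\otimes U$-submodule of $\cC_d$, with $h(\cD V)=V$ and $\Ann_U\cD V=\Ann_UV$;
\item $W^{[1]}\cdots W^{[r]}v=0$ for all $v\in\tor V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the $i$th polynomial action kills some $v\ne0$, which we may take in $\cC$. By Lemma~\ref{lem:noeth}(2), $R_d$ acts on a simple quotient of $(R_d\otimes U)v$ through a point with distinct coordinates. That quotient is then a degenerate simple quotient of $(R\otimes U)v$, which is excluded. So $V'$ exists by Lemma~\ref{lem:pure}(1).

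(1) Apply Lemma~\ref{lem:pure}(2) to each action in turn, with the basis of $\mf t_i$ as the $\eta_a$. This is legitimate because $\mf t_j$ commutes with the $i$th action for $j\ne i$. It gives $\cD V=\Sym(\mf t^r)V\cong\Sym(\mf t^r)\otimes V$. The two actions of $W$ differ by elements of $\cD$, so $\cD V$ is a submodule with $h(\cD V)=V$. For $p\in\Sym(\mf t^r)$, the map $\iota(p\otimes v)$ sends $t^\bmu$ to $p(-\bmu)t^\bmu v$. Hence $\iota$ is injective on $\cD V$, and the annihilators agree.

(2) For $\tau:[r]\to[r]$ define $\psi_\tau:R\otimes R\to V'$ by
\[
\psi_\tau(t^\bmu(y)f(x))=f\,e_{\mu_1}^{[\tau(1)]}\cdots e_{\mu_r}^{[\tau(r)]}v .
\]
By \eqref{eq:diag}, $\psi_\tau$ kills $\mf p_\tau^q$ for large $q$. By hypothesis $\sum_\tau\psi_\tau$ kills the ideal $\Delta(y)^N$ for some $N$. So $\psi_{\mathrm{id}}$ kills $\mf p_{\mathrm{id}}^q+\Delta(y)^N\prod_{\tau\ne\mathrm{id}}\mf p_\tau^q$, which contains a power of $d(x)$ by the Nullstellensatz. As $d$ is invertible on $V'$, we get $\psi_{\mathrm{id}}=0$.
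\end{proof}

Call a $\cD_r\otimes U$-module \emph{good} if it is finitely generated, local, nondegenerate and killed by $I$. Good modules are closed under subquotients, finite direct sums and permutations of the variables.

\begin{proposition}\label{prop:h}
If $\cC$ is good, then $\cC$ is free over $\Sym(\mf t^r)$ and $h(\cC)$ is a noetherian $U$-module.
\end{proposition}

\begin{proof}
We use induction on $r$. If $r=0$ then $\cC$ is finite-dimensional, so let $r\ge1$.

\emph{Step 1. A nonzero good module $\cC$ has a nonzero submodule $\cC'$ which is free over $\Sym(\mf t^r)$ and has $\tor h(\cC')$ noetherian.}

Suppose first that some $\theta\ne0$ is killed by a diagonal ideal, say $\mf d_{r-1,r}$. The elements killed by this ideal form a $\cD_{r-1}\otimes U$-module, where the last copy of $\mf t$ is embedded diagonally in $\mf t_{r-1}\oplus\mf t_r$. The submodule $\cC_1$ generated by $\theta$ is good. The map $\Sym(\mf t_r)\otimes\cC_1\to\cC$ is injective: given a relation $\sum p_jw_j=0$, apply $t_{r-1}^\mu t_r^{-\mu}$, which fixes the $w_j$ and translates the $p_j$ by $\mu$, and take leading coefficients in $\mu$. Its image $\cC'$ is a $\cD_r\otimes U$-submodule with $h(\cC')=h(\cC_1)$, and the induction hypothesis applies.

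Otherwise let $\mf q$ be maximal among the annihilators in $R$ of nonzero elements. It is a prime containing no $\mf d_{ij}$, so there is $d\in\Delta\smallsetminus\mf q$. Replace $\cC$ by the submodule of elements killed by a power of $\mf q$. By maximality $d$ now acts injectively, and we take $V'$ from Lemma~\ref{lem:generic}. If no $W^{[i]}$ has nonzero invariants in $V'$, then $\cC'=\cD(V'\cap\cC)$ is free and $\tor h(\cC')=0$.

It remains to treat the case where, say, the space $V_0$ of $W^{[r]}$-invariants of $V'$ is nonzero. Let $O_r$ be the last tensor factor of $R$. Since $\nabla_r$ acts on $t_r^\mu V_0$ by $\mu$, we have $O_rV_0\cong V_0\otimes F_0$. If another $W^{[j]}$ had a nonzero space of invariants $V_{00}$ in $V_0$, then in the same way $V'$ would contain $V_{00}\otimes F_0\otimes F_0$. As $I$ kills $V'$, this would contradict admissibility by Lemma~\ref{lem:collide}. So for $j<r$ the action $W^{[j]}$ has no invariants in $O_rV_0$. Put
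\[
V=O_rV_0\cap\cC\ne0,\qquad\cC'=\cD V,\qquad V_1=V_0\cap\cC .
\]
By Lemma~\ref{lem:generic}, $\cC'$ is free and $\tor h(\cC')\subseteq V_1$. We show that the $U$-module $V_1$ is noetherian.

Let $\cC_1=\cD_{r-1}V_1\cong\Sym(\mf t^{r-1})\otimes V_1$, with $e_\mu$ acting as $\sum_{j<r}e_\mu^{(j)}$. As in Lemma~\ref{lem:generic}(1), this is a local $\cD_{r-1}\otimes U$-module with $h(\cC_1)=V_1$ and with the same annihilator as $V_1$. In particular $I$ kills it. The submodule $\cD_r\cC_1$ of $\cC$ is isomorphic to the tensor product $\cC_1\otimes\cD_1$, where $e_\mu$ acts on the local module $\cD_1$ by right multiplication by $-\partial t^\mu$. Hence $\cC_1$ is noetherian. If $\cC_1$ had a degenerate simple subquotient $Z$ at $(x_1,\dots,x_{r-1})$, we could choose a further point of $X$ different from these, with ideal $\mf n\subset O$. Then $Z\otimes\cD_1/\mf n\cD_1$ would be a nonzero subquotient of $\cC$ all of whose simple subquotients are degenerate. Thus $\cC_1$ is good, and $V_1$ is noetherian by induction.

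\emph{Step 2. A good module $\cC$ is free over $\Sym(\mf t^r)$, and $\tor h(\cC)$ is noetherian.}

As $\cC$ is noetherian, Step 1 gives a finite filtration whose factors have both properties. The filtration splits over $\Sym(\mf t^r)$. So $\cC$ is free, and $h(\cC)$ has a filtration whose factors are obtained by applying $h$ to those of $\cC$. Now use the left exactness of $\tor$.

\emph{Step 3. If $\cC$ is good then $M=h(\cC)$ is noetherian.}

Let $L_1\subseteq L_2\subseteq\cdots$ be submodules of $M$. The module $\cC^\#$ is good, so its $\mf S_r$-stable submodules $\cC^\#\cap\Hom_\kk(R,L_j)$ are all equal to some $\cN$ for large $j$. Let $L=\{\theta(1):\theta\in\cN\}$. For large $j$ we have $L\subseteq L_j$, and Lemma~\ref{lem:support}(2) shows that $L_j/L\subseteq\tor(M/L)$.

The map $\iota$ induces a surjection from $M$ to the coinvariants $h(\cC^\#)_{\mf S_r}$. Evaluation at $1$ is a left inverse, so this is an isomorphism. By right exactness, $M/L\cong h(\cC^\#/\cN)_{\mf S_r}$, which is a direct summand of $h(\cC^\#/\cN)$. By Step 2, $\tor(M/L)$ is noetherian. Hence the chain stabilises.
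\end{proof}

\section{Noetherian factors of $U(W_\Gamma)$}\label{sec:factors}

We now apply these results to factors of $U$. Suppose that $K_{r+1,N}\subseteq I$, and let $\mathbf e\in\Hom_\kk(R_r,U/I)$ be the reduction of $\pi_r$. Index the variables of $R_{r+1}$ by $0,\dots,r$. Then $\Delta_{r+1}=\mf h_{[r]}\Delta_r$, so the elements of $\Delta_r^N\mathbf e$ are local of order $N$. Therefore
\begin{equation}\label{eq:C}
\cC=(\cD\otimes U)\,\Delta_r^N\mathbf e
\end{equation}
is a finitely generated local module killed by $I$. Evaluation at $1$ factors through $h(\cC)$ and maps $\cC$ onto $(K_{r,N}+I)/I$.

We also need a supply of modules for a given factor. Let $\mf L_N$ be the finite-dimensional solvable quotient of $\mf L$ with basis $\{\ell_\alpha:0<|\alpha|\le N\}$. The formula
\[
\Psi_s(e_\mu)=\sum_{i=1}^st_i^\mu(\partial_i+\ell_i(\mu)),
\]
where $\ell_i(\mu)$ is now the image of $\ell(\mu)$ in the $i$th summand, defines a homomorphism $\Psi_s:U\to D^{\otimes s}\otimes U(\mf L_N^{\oplus s})$. In rank one, $\Psi_1$ is a form of the orbit homomorphism of \cite{Ph1}. An $\mf L_N^{\oplus s}$-module $V$ gives a $U$-module $F(V)=O^{\otimes s}\otimes V$. Its annihilator is $\Psi_s^{-1}(D^{\otimes s}\otimes\Ann V)$. Since $D^{\otimes s}$ is simple, the annihilator is unchanged if $O^{\otimes s}$ is replaced by any nonzero $D^{\otimes s}$-module.

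For example, $D$ acts on $\kk[e_0]$ with $\partial=e_0$ and $t^\mu p(e_0)=p(e_0-\mu)$. On an induced module $U\otimes_{U(\mf L)}V=\kk[e_0]\otimes V$ we have
\begin{equation}\label{eq:ind}
e_\mu=t^\mu(\partial+\ell(\mu)+\mu).
\end{equation}
As $\ell(\mu)\mapsto\mu$ is a character of $\mf L$, the induced modules and the modules $F(V)$ with $s=1$ give the same set of annihilators.

\begin{lemma}\label{lem:modules}
An ideal $J$ with $\mf m\not\subseteq J$ kills a simple local module. It also kills $F(V)$ for some $N$ and some simple $\mf L_N$-module $V$.
\end{lemma}

\begin{proof}
We may assume $J\ne0$. By Lemma~\ref{lem:depth} there is a least $r$ such that $K_{r+1,N}\subseteq J$ for some $N\ge2$, and $r\ge1$. The module $Y=(R\otimes U)\Delta^N\mathbf e\subseteq\Hom_\kk(R,U/J)$ is local and noetherian. We have $\mf mY\ne0$, since otherwise $K_{r,4N}\subseteq\mf mK_{r,N}\subseteq J$ by Lemma~\ref{lem:square}. Let $Z$ be a simple quotient of $\mf mY$. Then $\mf mZ=Z$.

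So there are $s\ge1$ clusters $S$ with $W^SZ\ne0$. Let $x_1,\dots,x_s\in X$ be the corresponding points. By simplicity these $s$ actions have no invariants, and they become polynomial on multiplying $e_\mu$ by $x_i(\mu)^{-1}$. By Lemma~\ref{lem:pure}, $Z$ contains $\kk[e_0]^{\otimes s}\otimes V$ for a nonzero module $V$ over some $\mf L_N^{\oplus s}$. We use \eqref{eq:ind}, absorbing the scalars $x_i(\mu)$ into the action of $D^{\otimes s}$ and twisting $V$ by a character, and conclude that $J$ kills $F(V)$. Multiplication $O^{\otimes s}\to O$ maps $F(V)$ onto the corresponding module for the diagonal copy of $\mf L_N$. Finally replace $V$ by a simple subquotient.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be finitely generated and let $I$ be an ideal of $U(W_\Gamma)$. The following are equivalent:
\begin{enumerate}
\item $U(W_\Gamma)/I$ is left noetherian;
\item $I$ annihilates no module $M\otimes E$ with $M\ne0$ and $E$ exceptional;
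\item $I$ annihilates no module $E$ or $F(V)\otimes E$, with $E$ exceptional and $V$ a simple module over some $\mf L_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma~\ref{lem:modules}, applied to $\Ann M$.

$(1)\Rightarrow(2)$. Suppose that $I$ kills $M\otimes E$. By Lemma~\ref{lem:modules} we may replace $M$ by $\kk$ or by a simple local module. Then a nonzero $m\in M$ is killed by $\mf a\partial$ for some nonzero ideal $\mf a$ of $O$. Let $\bar U=U/\Ann E$. The $U$-module $M\otimes\bar U$ is killed by $I$, and $u(m\otimes1)=m\otimes\bar u$ for $u\in U(\mf a\partial)$. By Lemma~\ref{lem:infinite}, the cyclic module $U(m\otimes1)$ contains $m\otimes H$ for an infinite-dimensional subspace $H\subseteq\bar U$ with $WH=0$. It then contains $Um\otimes H$, which is an infinite direct sum of copies of $Um$. So $U/I$ is not left noetherian.

$(2)\Rightarrow(1)$. An admissible ideal is nonzero, so it contains some $K_{r+1,N}$ by Lemma~\ref{lem:depth}. We use induction on $r$. If $r=0$ then $U/I$ is $\kk$ or $0$. If $r\ge1$, take $\cC$ as in \eqref{eq:C}, and let $K=K_{r,N'}$ with $N'\ge\max(N,2)$ large. By Lemma~\ref{lem:nondeg} and Proposition~\ref{prop:h}, the module $h(K\cC)$ is noetherian. It maps onto $(KK_{r,N}+I)/I$, so this is a noetherian left module. The ideal $KK_{r,N}+I$ is admissible, and contains $K_{r,4N'}$ by Lemma~\ref{lem:square}. By induction $U/(KK_{r,N}+I)$ is left noetherian, and hence so is $U/I$.
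\end{proof}

In rank one the criterion involves only two modules.

\begin{theorem}\label{thm:rankone}
Let $\Gamma\cong\ZZ$.
\begin{enumerate}
\item The ring $U/I$ is left noetherian if and only if $I$ annihilates neither $B_{[0:1]}$ nor $\Vir$.
\item If $P$ is a prime ideal, then $U/P$ is left noetherian if and only if $P=\mf m$ or $P=\Ann F_\beta$ for some $\beta\in\kk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b_i$ be the element $\ell_{\eps_1}$ of the $i$th summand of $\mf L_N^{\oplus s}$. Since $n=1$, the operators $\operatorname{ad}b_i$ grade $U(\mf L_N^{\oplus s})$ by $\NN^s$, with degree zero part $\kk[b_1,\dots,b_s]$. All ideals are graded, so a proper ideal $\mf b$ lies in the kernel of a character $\ell_i(\mu)\mapsto\beta_i\mu$. Consequently
\begin{equation}\label{eq:char}
\Psi_s^{-1}(D^{\otimes s}\otimes\mf b)\subseteq\Ann(F_{\beta_1}\otimes\dots\otimes F_{\beta_s}).
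\end{equation}

(1) If $I$ kills $F(V)\otimes E$, then by \eqref{eq:char} it kills some $F_\beta\otimes F_{\beta'}$. By Lemma~\ref{lem:collide} it then kills $B_{[0:1]}$. Now apply Theorem~\ref{thm:main}.

(2) The rings $B_\beta=U/\Ann F_\beta$ are noetherian by \cite[Proposition 4.6]{SS}. Conversely, let $P\ne\mf m$ be prime and admissible. Let $r\geq1$ be least such that $K_{r+1,N}\subseteq P$ for some $N$, and define $\cC$ by \eqref{eq:C}. For large $N'$, the module $\cC'=K_{r,N'}\cC$ is nonzero by Lemma~\ref{lem:square} and nondegenerate by Lemma~\ref{lem:nondeg}. As $P$ is prime, every nonzero $U$-submodule of $\Hom_\kk(R,U/P)$ has annihilator $P$.

An element of $\cC'$ killed by some $\mf d_{ij}$ is $S$-local for a proper subset $S$. By Lemma~\ref{lem:support}(1) and the minimality of $r$, it is zero. As in Step 1 of Proposition~\ref{prop:h}, we may therefore pass to a submodule to which Lemma~\ref{lem:generic} applies. By \eqref{eq:diag}, the resulting $V'$ is a module over some $D^{\otimes r}\otimes U(\mf L_{N''}^{\oplus r})$, on which $U$ acts through $\Psi_r$. Choose a nonzero submodule $V$ whose annihilator $\mf b$ in $U(\mf L_{N''}^{\oplus r})$ is as large as possible, so that $\mf b$ is prime. Since $\cD V$ meets $\cC'$ and $D^{\otimes r}$ is central simple,
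\[
P=\Ann_U\cD V=\Ann_UV=\Psi_r^{-1}(D^{\otimes r}\otimes\mf b).
\]
Admissibility, \eqref{eq:char} and Lemma~\ref{lem:collide} force $r=1$. They also force $\mf b\cap\kk[b_1]\ne0$, as otherwise $P\subseteq\ker\Phi$. Prime ideals in the enveloping algebra of a finite-dimensional solvable Lie algebra are completely prime \cite[Theorem 3.7.2]{Di}. So $\mf b$ contains some $b_1-\beta$, and hence all homogeneous elements of positive degree. Thus $P=\Ann F_\beta$.
\end{proof}

\begin{remark}\label{rem:right}
Applying the antipode gives the criteria for $U/I$ to be right noetherian: replace each exceptional module by its restricted dual. For $\Gamma\cong\ZZ$ the two modules become $A_{[0:1]}$ and the coadjoint module $\Vir'$.

The two sides are different. Let $\Gamma=\ZZ$, $I=\Ann\Vir'$ and $P_\beta=\Ann F_\beta$. Then $U/I$ is not right noetherian. Since $\Vir'$ has the submodule $F_2$ with trivial quotient, $P_2\mf m\subseteq I$. If $I$ killed an exceptional module, then $P_2$ would lie in one of the primes $P_0$, $P_{-1}$. But $\Phi(U)$ contains $b(1-b)\kk[b]$ by \cite[Lemma 4.2]{SS}, and the elements $b(1-b)+2$ and $b(1-b)(b-2)$ rule out these inclusions. So $U/I$ is left noetherian.
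\end{remark}

We now show that Theorem~\ref{thm:rankone}(2) fails in every higher rank. The surjectivity argument below extends a rank one computation of Pham and Timmins \cite[Theorem 1.1]{PT}.

\begin{proposition}\label{prop:simple}
Let $\Gamma$ be finitely generated. Up to isomorphism, the simple factors of $U$ are $\kk$ and the rings $D\otimes\Lambda$, where $\Lambda$ is a simple factor of some $U(\mf L_N)$. All are noetherian. If $n\ge2$, their Gelfand--Kirillov dimensions are unbounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:modules}, a maximal ideal other than $\mf m$ is the kernel of a map $U\to D\otimes\Lambda$ induced by $\Psi_1$. Let $A$ be the image of such a map, for an arbitrary simple $\Lambda$. If all $\ell_\alpha$ with $\alpha>\eps_1$ vanish in $\Lambda$, then $\Lambda=\kk$ and $A=B_\beta$. In this case either $A=D$, or $\beta\in\{0,1\}$ and the kernel is strictly contained in $\mf m$.

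Otherwise let $\alpha>\eps_1$ be largest with $\ell_\alpha\ne0$ in $\Lambda$. By \eqref{eq:ell}, $\ell_\alpha$ is normal, hence invertible. The image of $e_{\gamma-\mu}e_\mu$ is $t^\gamma(\partial+\mu+\ell(\gamma-\mu))(\partial+\ell(\mu))$, in which the coefficient of $\mu^{2\alpha}$ is a nonzero multiple of $t^\gamma\ell_\alpha^2$. As $\partial\in A$, we get $D\ell_\alpha^2\subseteq A$. Multiplying by the images of the $e_\mu$ shows that $\{a\in\Lambda:Da\subseteq A\}$ is a left ideal. Thus $A=D\otimes\Lambda$. This ring is noetherian, since it has a filtration with finitely generated commutative associated graded ring.

Let $n\ge2$ and $m\ge1$. Factor out of $\mf L_{m+1}$ the ideal spanned by the $\ell_\alpha$ with $\alpha_2>m$ or with $\alpha_a>0$ for some $a\ge3$. In the quotient, $\ell_{(1,m)}$ is nonzero and central, so there is a simple factor $\Lambda$ in which it equals $1$. For $1\le j\le m$ put $p_j=\ell_{(0,j)}$ and $q_j=\ell_{(2,m-j)}$. In $\Lambda$ the $p_j$ commute, $[p_j,q_j]=2$, and $[p_i,q_j]=0$ for $i>j$. So commuting with $q_j$ differentiates a polynomial relation among $p_j,\dots,p_m$ with respect to $p_j$. By descending induction on $j$ the $p_j$ are algebraically independent, and $\Lambda$ has dimension at least $m$.
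\end{proof}

It remains to drop the assumption on $\Gamma$.

\begin{proposition}\label{prop:infinite}
If $\Gamma$ is not finitely generated, then $U/I$ is left noetherian if and only if $\mf m\subseteq I$.
\end{proposition}

\begin{proof}
Suppose that $U/I$ is left noetherian and $\mf m\not\subseteq I$, so that $I\cap W=0$. We may assume $I\ne0$. Expand the elements of $I$ in $U=\bigoplus_je_0^jU(\mf L)$, and let $\mf b$ be the left ideal of $U(\mf L)$ generated by all their coefficients. For each nonzero finitely generated $\Gamma'\subset\Gamma$, the ideal $I\cap U(W_{\Gamma'})$ kills a nonzero induced module, by Lemma~\ref{lem:modules} and \eqref{eq:ind}. So the coefficients of its elements kill the inducing module. A relation showing $1\in\mf b$ would involve only such a subgroup $\Gamma'$. Hence $\mf b$ is proper, and $L=U\mf b$ is a proper left ideal containing $I$.

For $\chi\in\Hom(\Gamma,\kk^\times)$, let $\partial_\chi$ be the derivation of $\Sym(W)$ with $e_\mu\mapsto\chi(\mu)$. When $\chi$ is trivial, $\partial_\chi$ kills $\mf L$ and so preserves $\gr L=\Sym(W)\gr\mf b$. Now $L$ is generated by $I$ and finitely many further elements, which lie in some $U(W_{\Gamma'})$ with $\Gamma'$ finitely generated. So $L$ is stable under the automorphisms $e_\mu\mapsto\chi(\mu)e_\mu$ for the infinitely many characters $\chi$ of $\Gamma/\Gamma'$. Thus $\gr L$ is stable under $\partial_\chi$ for all these $\chi$.

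Take $u\in I$ of PBW degree $r\ge1$ and distinct characters $\chi_1,\dots,\chi_r$ of $\Gamma/\Gamma'$. Apply Lemma~\ref{lem:depth} to a finitely generated subgroup over which $u$ is defined and on which the $\chi_i$ are distinct. We obtain a symmetric $G$ with $\pi_r(G)\in I$ and $G(\chi_1,\dots,\chi_r)\ne0$. Applying $\partial_{\chi_1}\cdots\partial_{\chi_r}$ to the symbol of $\pi_r(G)$ shows that $\gr L$ contains the nonzero scalar $r!\,G(\chi_1,\dots,\chi_r)$. This contradicts $L\ne U$. The converse is clear.
\end{proof}

\end{document}
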